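\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\tq}{\tilde q}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transformation operators on reflectionless backgrounds]{Transformation operators for Schr\"odinger operators on reflectionless backgrounds with Cantor spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transformation operators for one-dimensional Schr\"odinger operators whose potentials are asymptotically close to a reflectionless potential. Under a summability condition on the gaps, which allows Cantor spectrum, the classical kernel estimate holds for perturbations with a finite first moment. For an arbitrary homogeneous spectrum with constant $\tau$, a number of moments of order $\log(1/\tau)$ is enough. An almost periodic example shows that this order is optimal.
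\end{abstract}

\maketitle

\section{Introduction}

A transformation operator carries the solutions of one Schr\"odinger equation to those of another by means of a triangular kernel that does not depend on the spectral parameter. The version normalized at infinity goes back to Levin and underlies Marchenko's approach to inverse scattering \cite{Ma}. It was extended to periodic backgrounds by Firsova \cite{F1}, \cite{F2}, and to finite-gap backgrounds by Boutet de Monvel, Egorova, and Teschl \cite{BET}. Grunert \cite{G1} constructed it for the almost periodic infinite-gap backgrounds of the Levitan class, and based a scattering theory on it in \cite{G2}.

In the Levitan class the gaps accumulate only at infinity. This rules out Cantor spectrum, which is typical for almost periodic potentials. A much larger class of almost periodic potentials was described by Sodin and Yuditskii \cite{SY} (see also \cite{GY}). It consists of the reflectionless potentials whose spectrum is homogeneous and has finite total gap length. For Jacobi matrices with homogeneous spectrum, Volberg and Yuditskii \cite{VY} developed scattering theory by Hardy space methods. For Schr\"odinger operators on infinite-gap backgrounds, we know of no kernel estimates beyond those of \cite{F2} and \cite{G1}. Here we treat the whole Sodin--Yuditskii class, and we determine the order of decay that it requires of the perturbation.

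Throughout, $p$ is real valued and $\sup_x\int_x^{x+1}|p|<\infty$. The operator $\tilde L=-d^2/dx^2+p$ in $L^2(\R)$ is self-adjoint and bounded below. We write its spectrum as
\[
\sigma=[E_0,\infty)\setminus\bigcup_j\,(E_j^-,E_j^+),
\]
with the gaps listed in any order. We put $\gamma_j=E_j^+-E_j^-$ and $d_j=E_j^--E_0$, and we denote by $d_{jk}$ the distance between the $j$th and the $k$th gap. Let $g(z,x)$ be the diagonal of the resolvent kernel. The potential $p$ is \emph{reflectionless} if, for every $x$, we have $\Re g(\la+\I0,x)=0$ for a.e.\ $\la\in\sigma$.

We will use either of two conditions on $\sigma$. The first is of the kind introduced by Craig \cite{Cr}. The second is Carleson's homogeneity, required only on small scales.

\begin{hypothesis}\label{H1}
All $d_j$ and $d_{jk}$, $j\neq k$, are positive, and
\[
B:=\prod_j\Big(1+\frac{\gamma_j}{d_j}\Big)+\sum_j\frac{\gamma_j}{d_j}\prod_{k\ne j}\Big(1+\frac{\gamma_k}{d_{jk}}\Big)<\infty .
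\]
\end{hypothesis}

\begin{hypothesis}\label{H2}
There is $\tau\in(0,1]$ such that $|\sigma\cap(\la-h,\la+h)|\ge\tau h$ for all $\la\in\sigma$ and $0<h\le1$.
\end{hypothesis}

Let $q\in L^1_{\rm loc}(\R)$ be real valued and put $\tq=q-p$. Let $S(z,x,\cdot)$ be the solution of
\begin{equation}\label{bg}
-\psi''+p\psi=z\psi
\end{equation}
with value $0$ and derivative $1$ at $x$. Given a solution $\psi$ of \eqref{bg}, a \emph{Jost solution} attached to $\psi$ is a solution of $-\phi''+q\phi=z\phi$ that satisfies
\begin{equation}\label{volt}
\phi(x)=\psi(x)+\int_x^\infty S(z,x,y)\tq(y)\phi(y)\,dy .
\end{equation}
We state everything at $+\infty$. The reflection $x\mapsto-x$ preserves the hypotheses on $p$ and gives the corresponding results at $-\infty$.

\begin{theorem}\label{T1}
Let $p$ be reflectionless, assume Hypothesis~\ref{H1}, and suppose that $\int_0^\infty(1+x)|\tq(x)|\,dx<\infty$. Then there is a real continuous kernel $K(x,s)$, $s\ge x$, with the following properties.
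\begin{enumerate}[\rm(i)]
\item Let $z\in\C$, and let $\psi$ be a solution of \eqref{bg} that is bounded near $+\infty$, for instance the Weyl solution $\psi_+(z,\cdot)$ with $z\notin\sigma$. Then
\begin{equation}\label{rep}
\phi(x)=\psi(x)+\int_x^\infty K(x,s)\psi(s)\,ds
\end{equation}
is a Jost solution attached to $\psi$, and $\phi(x)-\psi(x)=o(\sup_{s\ge x}|\psi(s)|)$ as $x\to+\infty$. For a.e.\ $z\in\sigma$, formula \eqref{rep} gives a Jost solution for every solution $\psi$ of \eqref{bg}.
\item We have $K(x,x)=\frac12\int_x^\infty\tq(y)\,dy$. If $p$ and $q$ are continuous, then $K$ is continuously differentiable.
\item We have
\[
|K(x,s)|\le\frac B2\exp\Big(B\int_x^\infty(y-x)|\tq(y)|\,dy\Big)\int_{\frac{x+s}2}^\infty|\tq(y)|\,dy .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $p$ be reflectionless, assume Hypothesis~\ref{H2}, and put $N=24+3\log(1/\tau)$. If $\int_0^\infty(1+x)^{N+1}|\tq(x)|\,dx<\infty$, then there is a real continuous kernel $K$ with the properties {\rm(i)} and {\rm(ii)} above, and
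\[
|K(x,s)|\le C\exp\Big(C\int_x^\infty(1+y-x)^{N+1}|\tq(y)|\,dy\Big)\int_{\frac{x+s}2}^\infty(1+y-x)^N|\tq(y)|\,dy ,
\]
where $C$ depends only on $p$.
\end{theorem}

Theorem~\ref{T2} places no restriction on the total gap length. In both theorems $K(x,\cdot)\in L^1(x,\infty)$. The next result shows that, on homogeneous sets, additional moments are needed even for this.

\begin{theorem}\label{T3}
For every $b\ge12$ there is a Bohr almost periodic reflectionless $p$ with the following properties. Its spectrum has $E_0=0$ and finite total gap length, and satisfies Hypothesis~\ref{H2} with $\tau=1/(2b^2)$. Let
\[
\tq(x)=(1+x^2)^{-a/2},\qquad 1<a<\frac{\log b}{\log 6},
\]
and for $z<0$ let $\phi_+(z,\cdot)$ be the Jost solution with $\phi_+(z,x)/\psi_+(z,x)\to1$ as $x\to+\infty$. Then there is no $K\in L^1(0,\infty)$ such that
\[
\phi_+(z,0)=\psi_+(z,0)+\int_0^\infty K(s)\psi_+(z,s)\,ds\quad\text{for all }z<0 .
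\]
\end{theorem}

Thus $3\log(1/\tau)+25$ moments are always enough, while for small $\tau$ it can happen that $\frac14\log(1/\tau)$ moments are not. In particular, the theorem of \cite{G1} is false in the Sodin--Yuditskii class, however many moments are fixed in advance.

For $p=0$ we have $B=1$, and Theorem~\ref{T1} gives Marchenko's estimate. Hypothesis~\ref{H1} also covers the following reflectionless backgrounds.

\smallskip\noindent
(a) \emph{The Levitan class.} Here the gaps are ordered, $\sum_j(E_j^-)^l\gamma_j<\infty$ for some $l>1$, and $E_{j+1}^--E_j^->Cj^\alpha$ for some $\alpha>0$. Hence $\sum_j\gamma_j<\infty$, and $d_j$, $d_{jk}$ are bounded away from zero. So Theorem~\ref{T1} contains the main result of \cite{G1}, which is stated for continuous $q$ with a finite second moment.

\smallskip\noindent
(b) \emph{All periodic $p\in L^1_{\rm loc}$.} With the usual numbering of the gaps, $\gamma_j=O(1)$, $d_j\ge cj^2$, and $d_{jk}\ge c|j^2-k^2|$.

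\smallskip\noindent
(c) \emph{Small analytic quasi-periodic potentials with Diophantine frequency $\omega\in\R^\nu$.} By \cite{DG} and \cite[Thm.~G]{DGL}, these are reflectionless, and their gaps can be labeled by nonzero $m\in\Z^\nu$ so that
\[
\gamma_m\le C\E^{-c|m|},\qquad d_m\ge c|m|^{-C},\qquad d_{mk}\ge c\max(|m|,|k|)^{-C}.
\]
In $\prod_{k\neq m}(1+\gamma_k/d_{mk})$, the factors with $|k|>C'\log(2+|m|)$ have a bounded product if $C'$ is large. Each of the other factors is at most a fixed power of $2+|m|$. So the product is at most $\exp(C\log^{\nu+1}(2+|m|))$, and $B<\infty$. Related conditions were verified for these potentials in \cite{BDGL}.

\smallskip
The proofs rest on the Riemann function of the equation $u_{xx}-u_{ss}=(p(x)-p(s))u$, a classical tool in this subject \cite[Ch.~1]{Ma}. The integral equation in Section~\ref{sec:K}, and the expression of its kernel as a sum over band edges, are taken from \cite{BET} and \cite{G1}. There the sum is found by integrating around the bands. In Section~\ref{sec:R} we obtain it from the square of the Green function by an algebraic argument that needs no bands. For a general homogeneous set we replace the sum by a polynomial bound for solutions on the spectrum. The proof of that bound is modeled on the usual scale-by-scale proof of H\"older continuity of harmonic functions near a thick boundary. Section~\ref{sec:ex} contains the example.

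\section{Background operators}\label{sec:bg}

Most of this section is standard; see \cite[Ch.~9]{Te}, \cite{Cr}, and \cite{GY}. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $p$.

Let $Y(z,x)$ be the column vector formed by the two solutions of \eqref{bg} with $Y(z,0)=(1,0)^T$ and $Y'(z,0)=(0,1)^T$. Then $S(z,x,y)=\det(Y(z,x),Y(z,y))$. Variation of constants and Gronwall's inequality give, for $t\ge1$ and $|y-x|\le t$,
\begin{equation}\label{Sbound}
|S(z,x,y)|\le C\E^{Ct}\ \text{ if }\dist(z,\sigma)\le1,\qquad
|S(\la,x,y)|\le C\la^{-1/2}\ \text{ if }\la\ge t^2 .
\end{equation}
For fixed $x<y$ the function $S$ is entire in $z$, and $\log|S|\le O(1+|z|^{1/2})$. Moreover $S\sim\E^{\kappa(y-x)}/(2\kappa)$ as $z\to\pm\I\infty$, where $\kappa=\sqrt{-z}$ and $\Re\kappa>0$.

We have $g(z,x)=\int(\la-z)^{-1}d\rho_x(\la)$ with a positive measure $\rho_x$ on $\sigma$, and $g\sim1/(2\kappa)$ as $z\to\pm\I\infty$. For real $\kappa\ge\kappa_0=\kappa_0(p)\ge1$, the quadratic form of $\tilde L+\kappa^2$ is at least $\frac12(\|f'\|^2+\kappa^2\|f\|^2)\ge\kappa|f(x)|^2$. Hence
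\begin{equation}\label{rho}
\int\frac{d\rho_x(\la)}{\la+\kappa^2}\le\frac1\kappa,\qquad \kappa\ge\kappa_0,\ x\in\R .
\end{equation}

For $z\notin[E_0,\infty)$ normalize the Weyl solutions by $\psi_\pm(z,0)=1$, and put $m_\pm(z)=\psi_\pm'(z,0)$. For $x\le y$ set
\[
G(z,x,y)=\frac{\psi_-(z,x)\psi_+(z,y)}{m_-(z)-m_+(z)},\qquad
\tilde G(z,x,y)=\frac{\psi_+(z,x)\psi_-(z,y)}{m_-(z)-m_+(z)} .
\]
Then $G$ is the resolvent kernel, $\tilde G-G=S$, and $G\tilde G=g(z,x)g(z,y)$. Since $G$ stays bounded as $z\to\pm\I\infty$, these identities give
\begin{equation}\label{asym}
\tilde G\sim\frac{\E^{\kappa(y-x)}}{2\kappa},\qquad G\sim\frac{\E^{-\kappa(y-x)}}{2\kappa},\qquad z\to\pm\I\infty .
\end{equation}
The Weyl matrix
\[
M=\frac1{m_--m_+}\begin{pmatrix}1&\frac12(m_++m_-)\\ \frac12(m_++m_-)&m_+m_-\end{pmatrix}
\]
is a Herglotz matrix with $\det M=-\frac14$. Define
\[
\Gamma(z,x,y)=Y(z,x)^TM(z)Y(z,y).
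\]
Then $\Gamma$ is symmetric in $x$ and $y$, equals $\frac12(G+\tilde G)$ for $x\le y$, and $\Gamma(z,x,x)=g(z,x)$. Suppressing $z$, the product rule for determinants gives
\begin{equation}\label{det}
\Gamma(x,y)\Gamma(r,s)-\Gamma(x,s)\Gamma(r,y)=-\tfrac14S(x,r)S(y,s).
\end{equation}
In particular,
\begin{equation}\label{det2}
\Gamma(x,y)^2=g(x)g(y)+\tfrac14S(x,y)^2 .
\end{equation}

\begin{lemma}\label{refl}
Let $p$ be reflectionless, and write $g(\la,x)$ for $g(\la+\I0,x)$. For a.e.\ $\la\in\sigma$ and all $x,y$,
\[
|S(\la,x,y)|\le|g(\la,x)|+|g(\la,y)|,\qquad |Y(\la,x)|^2\le C_\la|g(\la,x)|,
\]
and $\Im m_+(\la+\I0)=1/(2|g(\la,0)|)$. Moreover,
\begin{equation}\label{gL1}
\int_{\sigma\cap(-\infty,t^2+1]}|g(\la,x)|\,d\la\le Ct,\qquad t\ge1,\ x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $\la\in\sigma$ the limit $M=M(\la+\I0)$ exists, and the quadratic form $\Re M$ vanishes at $Y(\la,x)$ for all rational $x$. These vectors have infinitely many directions, so $\Re M=0$. Thus $M=\I P$ with $P\ge0$ and $\det P=\frac14$. In particular $P$ is positive definite, which gives the second inequality. Since $\Gamma$ and $g$ are purely imaginary, \eqref{det2} gives $S^2\le4|g(\la,x)g(\la,y)|$, and the first inequality follows. The formula for $\Im m_+$ comes from $m_+=(M_{12}-\frac12)/M_{11}$. Finally, $|g(\la,x)|/\pi$ is the density of the absolutely continuous part of $\rho_x$, so \eqref{gL1} follows from \eqref{rho} with $\kappa=\kappa_0t$.
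\end{proof}

Next we recall the product formula from \cite{Cr}. Let $p$ be reflectionless and $\sum_j\gamma_j/(1+d_j)<\infty$. The function $g(\cdot,x)$ is positive below $E_0$ and increasing on each gap. So there are points $\mu_j(x)\in[E_j^-,E_j^+]$ such that $\arg g(\la+\I0,x)$ equals $\pi$ on $(E_j^-,\mu_j(x))$ and $0$ on $(\mu_j(x),E_j^+)$. It equals $\pi/2$ a.e.\ on $\sigma$. The exponential Herglotz representation, with its constant fixed by $g\sim1/(2\kappa)$, now reads
\begin{equation}\label{prod}
g(z,x)^2=\frac1{4(E_0-z)}\prod_j\frac{(\mu_j(x)-z)^2}{(E_j^--z)(E_j^+-z)} .
\end{equation}

\begin{lemma}\label{pf}
Let $p$ be reflectionless and assume Hypothesis~\ref{H1}. Let $\mathcal E$ consist of $E_0$ and all $E_j^\pm$. Then, with $A=B/4$,
\begin{equation}\label{gsq}
g(z,x)^2=\sum_{E\in\mathcal E}\frac{a_E(x)}{E-z},\qquad \sum_{E\in\mathcal E}|a_E(x)|\le A,\qquad x\in\R .
\end{equation}
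\end{lemma}

\begin{proof}
Keep only the first $n$ factors in \eqref{prod}. The resulting rational function has simple poles and vanishes at infinity, so it equals $\sum_Ea_E^{(n)}/(E-z)$. At a real point at distance $d>0$ from the $k$th gap, the $k$th factor lies between $(1+\gamma_k/d)^{-1}$ and $1+\gamma_k/d$. Hence each $a_E^{(n)}$ converges as $n\to\infty$. Since $(\mu_j-E_j^-)^2+(\mu_j-E_j^+)^2\le\gamma_j^2$, we also get
\[
|a^{(n)}_{E_0}|\le\frac14\prod_k\Big(1+\frac{\gamma_k}{d_k}\Big),\qquad
|a^{(n)}_{E_j^-}|+|a^{(n)}_{E_j^+}|\le\frac{\gamma_j}{4d_j}\prod_{k\ne j}\Big(1+\frac{\gamma_k}{d_{jk}}\Big).
\]
Now let $n\to\infty$ and use dominated convergence.
\end{proof}

\section{The integral equation for the kernel}\label{sec:K}

Put $V(\xi,\eta)=p(\xi)-p(\eta)$. For $|s-r|\le y-x$, the Riemann function $R$ is defined by
\begin{equation}\label{R}
R(x,y,r,s)=\frac12+\frac12\iint_\Pi V(\xi,\eta)R(\xi,y,r,\eta)\,d\xi\,d\eta,
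\end{equation}
where $\Pi$ is the rectangle
\[
\Pi=\{(\xi,\eta):\ |\eta-s|\le\xi-x,\ |\eta-r|\le y-\xi\}.
\]
We set $R=0$ for $|s-r|>y-x$. Then, for all values of the arguments,
\begin{equation}\label{R2}
R(x,y,r,s)=\tfrac12\mathbf 1_{\{|s-r|\le y-x\}}+\frac12\iint_{|\eta-s|\le\xi-x}V(\xi,\eta)R(\xi,y,r,\eta)\,d\xi\,d\eta .
\end{equation}

\begin{lemma}\label{riem}
For fixed $(y,r)$, equation \eqref{R} has a unique locally bounded solution. It is real, it is jointly continuous on $\{|s-r|\le y-x\}$, and $|R|\le\E^{C(1+y-x)^2}$. For every solution $\psi$ of \eqref{bg} and all $x\le y$,
\begin{equation}\label{pform}
\int_\R R(x,y,r,s)\psi(s)\,ds=S(z,x,y)\psi(r).
\end{equation}
\end{lemma}

\begin{proof}
For $y-x\le t$, the integral of $\frac12|V(\xi,\cdot)|$ over a section of $\Pi$ is at most $t|p(\xi)|+C(1+t)$. The integral of this bound over $x\le\xi\le y$ is at most $C(1+t)^2$. Successive approximation, with the supremum norm in $s$, gives the first two statements.

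By \eqref{R2}, we have $R_{xx}-R_{ss}=VR+\delta_{(y,r)}$ in the sense of distributions in $(x,s)$. We may test this against $\chi(x)\psi(s)$ with $\chi\in C_c^\infty$. Indeed, $\psi\in W^{2,1}_{\rm loc}$, and $R$ is bounded with compact support for $x\in\operatorname{supp}\chi$. Denoting the left side of \eqref{pform} by $U(x)$, we obtain $U''=(p-z)U+\psi(r)\delta_y$. Since $U=0$ for $x>y$, formula \eqref{pform} follows.
\end{proof}

The kernel of the transformation operator will be obtained from the equation
\begin{equation}\label{K}
K(x,s)=\int_\R R(x,y,y,s)\tq(y)\,dy+\iint_{\R^2}R(x,y,r,s)\tq(y)K(y,r)\,dr\,dy,
\end{equation}
where $K(x,s)=0$ for $s<x$. For the rest of this section we assume that there is a positive nondecreasing function $w$ such that
\begin{equation}\label{w}
|R(x,y,r,s)|\le w(y-x)\ \text{ for }x\le y,\qquad \int_x^\infty(1+y-x)w(y-x)|\tq(y)|\,dy<\infty
\end{equation}
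for all $x$. For $s\ge x$ put
\begin{align*}
Q(x,s)&=\int_{\frac{x+s}2}^\infty w(y-x)|\tq(y)|\,dy,\\
\Lambda(x)&=\int_x^\infty Q(x,s)\,ds=2\int_x^\infty(y-x)w(y-x)|\tq(y)|\,dy .
\end{align*}
The function $\Lambda$ decreases to zero as $x\to+\infty$.

\begin{lemma}\label{lemK}
Equation \eqref{K} has a real solution with
\begin{equation}\label{Kest}
|K(x,s)|\le\E^{\Lambda(x)}Q(x,s),\qquad s\ge x .
\end{equation}
This solution is continuous for $s\ge x$ and has property {\rm(ii)} of Theorem~\ref{T1}.
\end{lemma}

\begin{proof}
Let $K_0$ be the first term in \eqref{K}, and let $K_{n+1}$ be the second term with $K_n$ in place of $K$. The function $R(x,y,y,s)$ vanishes unless $x\le s\le2y-x$. So $K_0=0$ for $s<x$, and $|K_0|\le Q$.

In the double integral we have $r\ge y$ and $|s-r|\le y-x$. This forces $s\ge x$ and $y+r\ge x+s$, and therefore $Q(y,r)\le Q(x,s)$. Moreover, $r$ ranges over an interval of length at most $2(y-x)$. Fix $x_0$. Induction now gives, for $x\ge x_0$,
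\[
|K_n(x,s)|\le\frac{Q(x,s)}{n!}\Big(2\int_x^\infty(y-x_0)w(y-x_0)|\tq(y)|\,dy\Big)^n .
\]
Taking $x_0=x$, we see that $K=\sum_nK_n$ solves \eqref{K} and satisfies \eqref{Kest}. The same argument shows that the right side of \eqref{K} is still bounded by $\E^{\Lambda(x)}Q(x,s)$ when the integrands are replaced by their absolute values. This will justify our uses of Fubini's theorem.

Insert \eqref{R2} into \eqref{K} and change the order of integration. For $s\ge x$ we get
\[
K(x,s)=\frac12\int_{\frac{x+s}2}^\infty\tq(y)\,dy+\frac12\iint_{|r-s|\le y-x}(q(y)-p(r))K(y,r)\,dr\,dy .
\]
With $H(u,v)=K(u-v,u+v)$, this reads
\begin{equation}\label{dal}
H(u,v)=\frac12\int_u^\infty\tq(y)\,dy+\int_u^\infty\!\!\int_0^v\big(q(\alpha-\beta)-p(\alpha+\beta)\big)H(\alpha,\beta)\,d\beta\,d\alpha .
\end{equation}
Here all integrals converge absolutely. Indeed, for $\alpha-\beta\ge x$ our majorant for $H(\alpha,\beta)$ is at most $\E^{\Lambda(x)}Q(x,2\alpha-x)$, which is nonincreasing and integrable in $\alpha$, while $p$ and $q$ are uniformly locally integrable on $[x,\infty)$. For the same reason the integral over $\alpha$ converges locally uniformly in $\beta$.

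Equation \eqref{dal} shows that $H$ is continuous, and $v=0$ gives $K(x,x)$. If $p$ and $q$ are continuous, then so are
\begin{align*}
H_u&=-\tfrac12\tq(u)-\int_0^v\big(q(u-\beta)-p(u+\beta)\big)H(u,\beta)\,d\beta,\\
H_v&=\int_u^\infty\big(q(\alpha-v)-p(\alpha+v)\big)H(\alpha,v)\,d\alpha .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemJ}
If $p$ is reflectionless, then the kernel of Lemma~\ref{lemK} has property {\rm(i)} of Theorem~\ref{T1}.
\end{lemma}

\begin{proof}
Let $\psi$ be a solution of \eqref{bg} such that
\begin{equation}\label{adm}
\int_x^\infty Q(x,s)|\psi(s)|\,ds<\infty\quad\text{for all }x .
\end{equation}
Then \eqref{rep} defines a locally bounded function $\phi$. Multiply \eqref{K} by $\psi(s)$ and integrate over $s$. By Fubini's theorem and \eqref{pform},
\[
\phi(x)-\psi(x)=\int_x^\infty S(z,x,y)\tq(y)\Big(\psi(y)+\int_y^\infty K(y,r)\psi(r)\,dr\Big)dy .
\]
This is \eqref{volt}, and the integral converges absolutely. Using two values of $x$ for which the vectors $Y(z,x)$ are independent, we see that $Y(z,\cdot)\tq\phi$ is integrable near $+\infty$. We may therefore differentiate \eqref{volt} twice, which gives $-\phi''+q\phi=z\phi$.

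If $\psi$ is bounded near $+\infty$, then \eqref{adm} holds, and
\[
|\phi(x)-\psi(x)|\le\Lambda(x)\E^{\Lambda(x)}\sup_{s\ge x}|\psi(s)| .
\]
Finally, \eqref{gL1} and Fubini's theorem show that $\int_x^\infty Q(x,s)|g(\la,s)|\,ds$ is finite for a.e.\ $\la\in\sigma$ and all $x\in\Z$. As $Q$ is nonincreasing in $x$, it is then finite for all $x$. By Lemma~\ref{refl}, for a.e.\ such $\la$ every solution satisfies \eqref{adm}.
\end{proof}

Theorems~\ref{T1} and~\ref{T2} are thus reduced to bounds for $R$.

\section{Estimates for the Riemann function}\label{sec:R}

We begin with the situation of Theorem~\ref{T1}. Only the expansion \eqref{gsq} is needed.

\begin{lemma}\label{quartic}
Suppose that \eqref{gsq} holds for some countable set $\mathcal E\subset\R$ and some constant $A$. Then for each $E\in\mathcal E$ there is a complex solution $u_E$ of \eqref{bg} with $z=E$ such that $u_E^4=a_E$ and
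\begin{equation}\label{Rsum}
R(x,y,r,s)=2\sum_{E\in\mathcal E}u_E(x)u_E(y)u_E(r)u_E(s),\qquad |s-r|\le y-x .
\end{equation}
In particular, $|R|\le2A$.
\end{lemma}

\begin{proof}
\emph{Step 1: the solutions $u_E$.} Fix $E$ and let $z=E+\I\varepsilon$ with $\varepsilon\downarrow0$. By dominated convergence, $(E-z)g(z,x)^2\to a_E(x)$ for every $x$. A symmetric $2\times2$ matrix is determined by the values of its quadratic form at three pairwise independent vectors. Using three such vectors $Y(z,x)$, we find that $(E-z)^{1/2}M(z)$ stays bounded. Along a sequence $z_n\to E$ it converges to a symmetric matrix. The limit has determinant zero, because $\det M=-\frac14$. So it equals $\ell\ell^T$ for some $\ell\in\C^2$. Put $u_E(x)=\ell^TY(E,x)$. Then, for all $x,y,r,s$,
\begin{equation}\label{res}
(E-z_n)\Gamma(z_n,x,y)\Gamma(z_n,r,s)\to f_E:=u_E(x)u_E(y)u_E(r)u_E(s).
\end{equation}
In particular $u_E^4=a_E$. By H\"older's inequality, $\sum_E|f_E|\le A$.

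\emph{Step 2: an entire function.} Fix $x,y,r,s$ with $s-r=y-x\ge0$. For $z\notin\R$ put
\[
F=\tfrac12\big(G(x,y)\tilde G(r,s)+\tilde G(x,y)G(r,s)\big)=\Gamma(x,y)\Gamma(r,s)-\tfrac14S(x,y)S(r,s).
\]
We claim that
\[
\Phi(z)=F(z)-\sum_E\frac{f_E}{E-z}
\]
extends to an entire function.

Fix $\varrho>0$. Choose distinct points $x_1,\dots,x_5$ so close together that $S(z,x_i,x_k)\ne0$ for $i\ne k$ and $|z|\le2\varrho$. For nonreal $z$ in this disc and $v\in\C^2$,
\[
(v^TM(z)v)^2=\sum_{i=1}^5g(z,x_i)^2\prod_{k\ne i}\frac{\det(v,Y(z,x_k))}{S(z,x_i,x_k)},
\]
since both sides are quartic forms in $v$ that agree at five pairwise independent vectors. Pass to the associated symmetric four-linear forms, and evaluate them at $Y(z,x)$, $Y(z,y)$, $Y(z,r)$, $Y(z,s)$. The left side becomes the average of
\[
\Gamma(x,y)\Gamma(r,s),\qquad\Gamma(x,r)\Gamma(y,s),\qquad\Gamma(x,s)\Gamma(y,r).
\]
By \eqref{det}, these three products differ by entire functions. Hence
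\[
F(z)=e_0(z)+\sum_{i=1}^5e_i(z)g(z,x_i)^2
\]
with $e_0,\dots,e_5$ holomorphic in $|z|<2\varrho$. Now insert \eqref{gsq}. The quotients $(e_i(z)-e_i(E))/(E-z)$ are holomorphic and uniformly bounded for $|z|,|E|<\varrho$. Therefore
\[
F(z)-\sum_{|E|<\varrho}\frac{\tilde f_E}{E-z},\qquad \tilde f_E=\sum_{i=1}^5e_i(E)a_E(x_i),
\]
extends holomorphically to $|z|<\varrho$, and the $\tilde f_E$ are absolutely summable. Comparison with \eqref{res} gives $\tilde f_E=f_E$. This proves the claim.

\emph{Step 3: the sum on the boundary of the cone.} By \eqref{gsq} we have $|g|^2\le A/|\Im z|$. Together with \eqref{det2} this gives
\[
|\Phi(z)|\le C\E^{C\sqrt{|z|}}\big(1+|\Im z|^{-1}\big),
\]
where $C$ may now depend on $x,y,r,s$. Averaging the subharmonic function $\log|\Phi|$ over discs of radius one, we see that $\Phi$ has order at most $\frac12$. By \eqref{asym} and $s-r=y-x$, we have $zF(z)\to-\frac14$ as $z\to\pm\I\infty$. So $\Phi$ tends to zero in both directions along the imaginary axis. The Phragm\'en--Lindel\"of theorem in the two half-planes, followed by Liouville's theorem, gives $\Phi=0$. Multiplying by $z$ and letting $z\to\I\infty$, we get $\sum_Ef_E=\frac14$. Since $f_E$ is symmetric in $r$ and $s$, this holds whenever $|s-r|=y-x$.

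\emph{Step 4: identification with $R$.} Fix $(y,r)$, and denote the right side of \eqref{Rsum} by $D(x,s)$. The rectangle $\Pi$ has opposite vertices $(x,s)$ and $(y,r)$. Call its other vertices $P_1$ and $P_2$. The function $v(\xi,\eta)=u_E(\xi)u_E(\eta)$ satisfies $v_{\xi\xi}-v_{\eta\eta}=Vv$. Integration over $\Pi$ gives
\[
v(x,s)+v(y,r)-v(P_1)-v(P_2)=\frac12\iint_\Pi Vv\,d\xi\,d\eta .
\]
Multiply by $2u_E(y)u_E(r)$ and sum over $E$. By Step 1 we may sum under the integral. By Step 3, $D=\frac12$ at each of the points $(y,r)$, $P_1$, and $P_2$. Thus $D$ is a bounded solution of \eqref{R}, and $D=R$ by Lemma~\ref{riem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemmas~\ref{pf} and~\ref{quartic} give $|R|\le B/2$. Apply Lemmas~\ref{lemK} and~\ref{lemJ} with $w=B/2$.
\end{proof}

We turn to homogeneous sets. We will use the following minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le}. Let $f$ be holomorphic in $|z|\le2\E\varrho$ with $f(0)=1$, and let $0<\varepsilon\le3\E/2$. Then
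\begin{equation}\label{cartan}
\log|f(z)|\ge-\Big(2+\log\frac{3\E}{2\varepsilon}\Big)\log\max_{|\zeta|\le2\E\varrho}|f(\zeta)|
\end{equation}
for all $z$ with $|z|\le\varrho$ outside a family of discs whose radii add up to at most $4\varepsilon\varrho$.

\begin{lemma}\label{poly}
Let $p$ be reflectionless and assume Hypothesis~\ref{H2}. If $t\ge1$ and $|y-x|\le t$, then
\[
|S(\la_0,x,y)|\le Ct^{N-1}\quad\text{for all }\la_0\in\sigma\text{ with }\la_0\le t^2 .
\]
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Put
\[
f(z)=S(z,x,y),\qquad\varepsilon=\frac{\tau}{64},\qquad\Theta=2+\log\frac{3\E}{2\varepsilon}=3+\log\frac{96}\tau .
\]
Let $n\ge0$ be the least integer with $(1+1/\Theta)^n\ge t$, so that $n\le1+(\Theta+1)\log t$. Set $h=12^{-n}$.

By Lemma~\ref{refl}, the integral of $|f|$ over $\sigma\cap(\la_0-1,\la_0+1)$ is at most $Ct$. So we can choose $C_1=C_1(p)\ge1$ such that, with $T=C_1t/h$, the subset of $\sigma\cap(\la_0-1,\la_0+1)$ on which $|f|>T$ has measure at most $\tau h/2$. Define
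\[
\omega(\delta)=\max_{|z-\la_0|\le\delta}\log\frac{|f(z)|}T .
\]
By \eqref{Sbound}, $\omega(1)\le Ct$.

Let $h\le\delta\le\frac1{12}$, and let $z_0$ be a point at which the maximum defining $\omega(\delta)$ is attained. Apply \eqref{cartan} to $f(z_0+\cdot)/f(z_0)$ with $\varrho=2\delta$. The disc $|z-z_0|\le4\E\delta$ lies in $|z-\la_0|\le12\delta$. The exceptional discs cover a part of $\R$ of measure at most $16\varepsilon\delta=\tau\delta/4$. By Hypothesis~\ref{H2}, there is a point $\la\in\sigma\cap(\la_0-\delta,\la_0+\delta)$ outside these discs with $|f(\la)|\le T$. Hence
\[
-\omega(\delta)\ge\log\frac{|f(\la)|}{|f(z_0)|}\ge-\Theta\big(\omega(12\delta)-\omega(\delta)\big),
\]
that is, $\omega(\delta)\le(1+1/\Theta)^{-1}\omega(12\delta)$. After $n$ steps we get $\omega(h)\le(1+1/\Theta)^{-n}Ct\le C$. Consequently
\[
|f(\la_0)|\le CT\le Ct^{1+(\Theta+1)\log12},
\]
and the exponent is less than $23+3\log(1/\tau)=N-1$.
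\end{proof}

\begin{lemma}\label{Rpoly}
Under the same assumptions, $|R(x,y,r,s)|\le C(1+y-x)^N$ for $x\le y$.
\end{lemma}

\begin{proof}
Let $t\ge1$ and $0\le y-x\le t$. Consider the eigenfunction expansion of $\tilde L$ with respect to the cosine- and sine-type solutions based at $r$. By \eqref{pform}, the transform of $R(x,y,r,\cdot)$ is $(S(\la,x,y),0)$. The upper left entry of the spectral matrix is $\rho_r$, so Parseval's identity reads
\[
\int_\R R(x,y,r,s)^2\,ds=\int_\sigma S(\la,x,y)^2\,d\rho_r(\la).
\]
Take $\kappa=\kappa_0t$. Lemma~\ref{poly} and \eqref{Sbound} give $(\la+\kappa^2)S(\la,x,y)^2\le Ct^{2N}$ on all of $\sigma$. By \eqref{rho},
\begin{equation}\label{L2}
\int_\R R(x,y,r,s)^2\,ds\le Ct^{2N-1}.
\end{equation}

Let $R_t$ be the supremum of $|R|$ over all arguments with $y-x\le t$. It is finite by Lemma~\ref{riem}. Suppose that $s$ and $s'$ both lie in $J=[r-(y-x),r+(y-x)]$. The symmetric difference of the two rectangles in \eqref{R} lies in $[x,y]\times J$, and its sections in both coordinate directions have measure at most $4|s-s'|$. So the integral of $|V|$ over it is at most $Ct|s-s'|$. Hence $R(x,y,r,\cdot)$ is Lipschitz on $J$ with constant $CtR_t$.

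Choose a point with $y-x\le t$ at which $|R|\ge R_t/2$. If $y-x\le1$ at this point, then $R_t\le C$ by Lemma~\ref{riem}. Otherwise $|R(x,y,r,\cdot)|\ge R_t/4$ on an interval of length $c/t$, and \eqref{L2} gives $R_t^2\le Ct^{2N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Lemmas~\ref{lemK} and~\ref{lemJ} with $w(t)=C(1+t)^N$.
\end{proof}

\section{A background that requires many moments}\label{sec:ex}

In this section we prove Theorem~\ref{T3}. Constants may depend on $a$ and $b$. Put $\alpha_n=b^{-n}$, $\beta_n=b^{-n}+b^{-n-1}$, $I_n=[\alpha_n,\beta_n]$, and
\[
\sigma=\{0\}\cup\bigcup_{n\ge1}I_n\cup[1,\infty).
\]
The gaps are $(\beta_n,\alpha_{n-1})$ for $n\ge1$, and their total length is finite.

Hypothesis~\ref{H2} holds with $\tau=1/(2b^2)$. This is clear for $\la\ge1$. If $\la\in I_n$ and $h\le2b^{-n}$, then $I_n$ alone contributes at least $h/(2b)$. In the remaining cases, $(\la-h,\la+h)$ contains $[0,h)$. It then contains $I_k$ for the least $k$ with $2b^{-k}\le h$, and $|I_k|\ge h/(2b^2)$. As $\sigma\supset[1,\infty)$, the set is also homogeneous on scales $h>1$.

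We use the following theorem of Sodin and Yuditskii \cite{SY} (see also \cite[Sect.~2]{GY}). Let a closed set be bounded below, homogeneous on all scales, and of finite total gap length. Then for every choice of one point $\mu_j$ in each closed gap, there is a Bohr almost periodic reflectionless potential with this spectrum and with $\mu_j(0)=\mu_j$ in \eqref{prod}.

Let $p$ be such a potential for our set $\sigma$, with $\mu_n(0)=\alpha_{n-1}$, the right end of the $n$th gap. Then
\begin{equation}\label{g0}
g(z,0)^2=-\frac1{4z}\prod_{n\ge1}\frac{\alpha_{n-1}-z}{\beta_n-z}=\frac{1-z}{4z^2}\prod_{n\ge1}\frac{\alpha_n-z}{\beta_n-z} .
\end{equation}
For $z<0$, our choice and \eqref{prod} give $0<g(z,x)\le g(z,0)$ for all $x$. The resolvent is positive, so $G(z,0,x)^2\le g(z,0)g(z,x)$. Therefore
\begin{equation}\label{psi1}
0<\psi_+(z,x)=\frac{G(z,0,x)}{g(z,0)}\le1,\qquad z<0,\ x\ge0 .
\end{equation}

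Let $L_0$ be the operator $-d^2/dx^2+p$ on $(0,\infty)$ with a Dirichlet condition at $0$.

\begin{lemma}\label{test}
For all large integers $m$ there is a nonzero real function $f$ in the form domain of $L_0$, supported in $[0,Cm6^m]$, such that $\langle f,L_0f\rangle\le Cb^{-m}\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure in the Herglotz representation of $m_+$. The map $f\mapsto\hat f(\la)=\int_0^\infty f(x)S(\la,0,x)\,dx$ is unitary onto $L^2(\nu)$ and diagonalizes $L_0$. Both $m_+$ and $-m_-$ are Herglotz functions, and their sum $-1/g(\cdot,0)$ is holomorphic off $\sigma$. Hence $\nu$ is supported on $\sigma$.

Let $\la$ lie in the left half of $I_j$. In the last product in \eqref{g0}, the factors with $n\le j$ have modulus at most $1$, and those with $n>j$ are at most $1+2b^{j-n-1}$. So $|g(\la+\I0,0)|\le1/\la$. The formula for $\Im m_+$ in Lemma~\ref{refl} then gives
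\begin{equation}\label{nu}
\nu(I_j)\ge cb^{-2j},\qquad j\ge1 .
\end{equation}

Put $k_n=5m\,6^{m-n}$ for $0\le n\le m$, and
\[
F(\la)=\Big(\frac{\sin\sqrt{b\la}}{\sqrt{b\la}}\Big)^{2k_0}\prod_{n=1}^m(1-b^n\la)^{k_n}.
\]
On $[0,b^{-m}]$ all factors lie in $[0,1]$. So for $0\le\la\le b^{-2m}$ and large $m$,
\[
F(\la)\ge1-\la\Big(\frac{bk_0}3+\sum_{n=1}^mb^nk_n\Big)\ge1-20mb^{-m}\ge\frac12 .
\]
Next let $\la\in I_j$ with $1\le j\le m$. Then $|1-b^n\la|$ is at most $1$ for $n<j$, at most $1/b$ for $n=j$, and at most $b^{2(n-j)}$ for $n>j$. Since $\sum_{i\ge1}i6^{-i}=\frac6{25}<\frac14$, we get $|F(\la)|\le b^{-k_j/2}$. For $\la\ge1$ the same sum gives
\[
|F(\la)|\le(b\la)^{-k_0}\prod_{n=1}^m(b^n\la)^{k_n}\le(b\la)^{-k_0/2}.
\]
Altogether,
\begin{equation}\label{small}
\la F(\la)^2\le b^{-5m}\quad\text{on }\sigma\cap[b^{-m},\infty).
\end{equation}

Let $f_0(x)=S(0,0,x)\mathbf 1_{[0,1]}(x)$. Then $\hat f_0$ is continuous and $\hat f_0(0)>0$. Put $f=F(L_0)f_0$. By \eqref{nu}, for large $m$,
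\[
\|f\|^2\ge c\,\nu(I_{2m+1})\ge cb^{-4m}.
\]
By \eqref{small}, $f$ is in the form domain, and
\[
\langle f,L_0f\rangle\le b^{-m}\|f\|^2+b^{-5m}\|f_0\|^2\le Cb^{-m}\|f\|^2 .
\]
The wave equation $u_{tt}+L_0u=0$ has propagation speed one, so the operator $\sin(\sqrt{bL_0})/\sqrt{bL_0}$ enlarges supports by at most $\sqrt b$. Its $2k_0$th power maps into the domain of $L_0^{k_0}$. The polynomial factor of $F$ has degree less than $k_0$ and acts locally. Thus $f$ is supported in $[0,1+2k_0\sqrt b]\subset[0,Cm6^m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $z<0$. After division by $\psi_+$, equation \eqref{volt} becomes an equation for $v=\phi_+/\psi_+$:
\[
v(x)=1+\int_x^\infty G_x(z,y)\tq(y)v(y)\,dy,\qquad G_x(z,y)=S(z,x,y)\frac{\psi_+(z,y)}{\psi_+(z,x)} .
\]
Here $G_x(z,y)$ is the diagonal Green function of the Dirichlet operator on $(x,\infty)$, so $0\le G_x(z,y)\le g(z,y)\le g(z,0)$. Since $\tq$ is positive and integrable, iteration produces the Jost solution and shows that $v\ge1$. Hence
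\[
\phi_+(z,0)\ge\int_0^\infty G_0(z,y)\tq(y)\,dy .
\]
Every real $f$ in the form domain of $L_0$ satisfies $f(y)^2\le G_0(z,y)\langle f,(L_0-z)f\rangle$, by the Cauchy--Schwarz inequality. Take $z=-b^{-m}$ and the function $f$ of Lemma~\ref{test}. Then
\[
\phi_+(-b^{-m},0)\ge\frac{\int_0^\infty\tq f^2\,dy}{Cb^{-m}\|f\|^2}\ge c\,b^m(m6^m)^{-a}.
\]
The right side tends to infinity with $m$, because $6^a<b$. On the other hand, by \eqref{psi1}, a representation with $K\in L^1(0,\infty)$ would give $|\phi_+(z,0)|\le1+\|K\|_{L^1}$ for all $z<0$. So no such representation exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGL} I. Binder, D. Damanik, M. Goldstein, and M. Lukic, \emph{Almost periodicity in time of solutions of the KdV equation}, Duke Math. J. \textbf{167} (2018), 2633--2678.

\bibitem{BET} A. Boutet de Monvel, I. Egorova, and G. Teschl, \emph{Inverse scattering theory for one-dimensional Schr\"odinger operators with steplike finite-gap potentials}, J. Anal. Math. \textbf{106} (2008), 271--316.

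\bibitem{Cr} W. Craig, \emph{The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys. \textbf{126} (1989), 379--407.

\bibitem{DG} D. Damanik and M. Goldstein, \emph{On the inverse spectral problem for the quasi-periodic Schr\"odinger equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119} (2014), 217--401.

\bibitem{DGL} D. Damanik, M. Goldstein, and M. Lukic, \emph{The spectrum of a Schr\"odinger operator with small quasi-periodic potential is homogeneous}, J. Spectr. Theory \textbf{6} (2016), 415--427.

\bibitem{F1} N. E. Firsova, \emph{An inverse scattering problem for a perturbed Hill's operator}, Math. Notes \textbf{18} (1975), 1085--1091.

\bibitem{F2} N. E. Firsova, \emph{The direct and inverse scattering problems for the one-dimensional perturbed Hill operator}, Math. USSR-Sb. \textbf{58} (1987), 351--388.

\bibitem{GY} F. Gesztesy and P. Yuditskii, \emph{Spectral properties of a class of reflectionless Schr\"odinger operators}, J. Funct. Anal. \textbf{241} (2006), 486--527.

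\bibitem{G1} K. Grunert, \emph{The transformation operator for Schr\"odinger operators on almost periodic infinite-gap backgrounds}, J. Differential Equations \textbf{250} (2011), 3534--3558.

\bibitem{G2} K. Grunert, \emph{Scattering theory for Schr\"odinger operators on steplike, almost periodic infinite-gap backgrounds}, J. Differential Equations \textbf{254} (2013), 2556--2586.

\bibitem{Le} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., Providence, 1980.

\bibitem{Ma} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum}, Comment. Math. Helv. \textbf{70} (1995), 639--658.

\bibitem{Te} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., Providence, 2014.

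\bibitem{VY} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. \textbf{226} (2002), 567--605.

\end{thebibliography}

\end{document}
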